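\documentclass[12pt]{article}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{\bf On the Sum of the Square of a Small Prime and a Square-Free Number}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Dudek and Platt showed that each integer $n\geq 10$ with $n\not\equiv 1 \bmod 4$ has the form $p^2+k$, with $p$ prime and $k$ square-free. We show that one can always take $p\ll_\varepsilon n^{9/43+\varepsilon}$, and we give an asymptotic formula for the number of suitable primes in this range. The proof depends on a new count of the patterns formed by four integer points close to a parabola.
\end{abstract}

\section{Introduction}

An integer $k\geq 1$ is called square-free when no prime occurs twice in its factorisation. Erd\H{o}s \cite{erdos} showed in 1935 that all large $n\not\equiv 1\bmod 4$ have the form $p^2+k$, with $p$ prime and $k$ square-free, and that all large $n\equiv 1\bmod 4$ have the form $4p^2+k$. Dudek and Platt \cite{dp} proved that the first statement holds from $n=10$ onwards. Their theorem places no bound on the prime other than $p<\sqrt n$, although their computation found $p\leq 73$ to be enough for $n\leq 4\cdot 10^{15}$.

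Our aim is to show that a much smaller prime is always available. Note that $9/43=0.2093\ldots$.

\begin{thm}\label{main}
For each $\varepsilon>0$ there is a constant $C(\varepsilon)$ with the following property. Every integer $n\geq 10$ with $n\not\equiv 1\bmod 4$ can be written as $n=p^2+k$, where $k$ is square-free and $p$ is a prime satisfying
$$p\leq C(\varepsilon)\,n^{9/43+\varepsilon}.$$
\end{thm}

For large $n$ we can count the primes that work, in both of the cases considered by Erd\H{o}s. Put $b=2$ if $n\equiv 1\bmod 4$, and $b=1$ otherwise. Let $R(n,H)$ be the number of primes $p\leq H/b$ for which $n-b^2p^2$ is square-free. The letter $\ell$ will also denote a prime.

\begin{thm}\label{asymp}
Let $\varepsilon,A>0$. Uniformly for $n^{9/43+\varepsilon}\leq H<\sqrt n$ we have
$$R(n,H)=\mathfrak S(n)\,\pi(H/b)+O_{\varepsilon,A}\Big(\frac{H}{\log^A H}\Big),$$
where
$$\mathfrak S(n)=\prod_{\substack{\ell>2\\ (n/\ell)=1}}\Big(1-\frac{2}{\ell(\ell-1)}\Big)>\frac13 .$$
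\end{thm}

The approach of \cite{erdos,dp} can be run with $p\leq n^{1/3+\varepsilon}$, by the arguments of Cases 1 and 4 below, and we know of no smaller exponent in the literature. Related work since \cite{dp} has dealt with squares of arbitrary integers \cite{urroz}, and with divisibility conditions on $k$ in $n=p+k$ \cite{fl,hj}.

To go further, we count integers $q$ of size $Q$ for which $n/q^2$ is close to an integer. There are two classical tools for this. The third derivative test of Huxley and Sargos \cite{hs} gives a bound containing the term $(nQ)^{1/6}$. The method of Swinnerton-Dyer \cite{sd}, as extended by Huxley \cite{huxint}, gives one containing $(n/Q)^{3/10}$. At $Q=n^{2/7}$ both terms equal $n^{3/14}$. As $9/43<3/14$, these bounds do not suffice, and the new ingredient is Lemma \ref{patterns}.

We expect Theorem \ref{main} to hold with $p\ll_\varepsilon n^{\varepsilon}$, but we have not been able to prove this.\footnote{The prime cannot be bounded. If $p_j$ is the $j$th prime, the congruences $n\equiv 2\bmod 4$ and $n\equiv p_j^2\bmod p_{j+1}^2$ for $j\leq J$ give infinitely many $n$ that need $p\gg\log n$.} It would imply that the gaps between square-free numbers near $n$ are $O(n^{2\varepsilon})$. For that problem Filaseta and Trifonov \cite{ft} obtained the exponent $1/5$, which Pandey \cite{pandey} has lowered slightly.

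The plan of the proof is this. We detect square-free values by summing over the $q$ with $q^2\mid n-b^2p^2$, and we divide these $q$ into four ranges. Small $q$ give the main term, $q$ close to $H$ are handled by the square sieve, and very large $q$ are handled by quadratic forms. In the remaining range, an excess of $q$ would produce many quadruples of integer points, each lying close to a short parabolic arc. Like Swinnerton-Dyer, we record the spacings of the four points and the areas of the triangles they span. We then show that few such patterns exist and that they are seldom repeated. The count of patterns is deferred to Section \ref{sec:patterns}.

\section{Theorem \ref{main} for large integers}

In this section we prove Theorem \ref{asymp}. We may assume that $\varepsilon\leq 1/1000$ and that $n$ is large. Implied constants may depend on $\varepsilon$ and $A$. Discarding the primes that divide $2n$, we have
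\begin{equation}\label{mobius}
R(n,H)=\sum_{q}\mu(q)\,\#\{p\leq H/b:\ p\nmid 2n,\ b^2p^2\equiv n \bmod q^2\}+O(\log n).
\end{equation}
The term indexed by $q$ is bounded in absolute value by
$$M(q)=\#\{x\in\Z:\ 1\leq x\leq H,\ x^2\equiv n\bmod q^2\}.$$
We write $q\sim Q$ for $Q<q\leq 2Q$.

\subsection{Case 1}

First let $q\leq Hn^{-\varepsilon}$. Only $q$ coprime to $2n$ contribute to (\ref{mobius}): the choice of $b$ excludes even $q$, and an odd prime dividing both $q$ and $n$ would equal $p$. For such $q$ the congruence places $p$ in one of
$$\rho(q)=\prod_{\ell\mid q}\Big(1+\Big(\frac n\ell\Big)\Big)\leq\tau(q)$$
reduced classes modulo $q^2$, where $\tau$ is the divisor function. We use the Siegel--Walfisz theorem when $q\leq(\log H)^{2A}$, and the trivial bound $\tau(q)(H/q^2+1)$ otherwise. After completing the series, we find that this range contributes
\begin{equation}\label{cont1}
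\pi(H/b)\sum_{(q,2n)=1}\frac{\mu(q)\rho(q)}{\varphi(q^2)}+O\Big(\frac H{\log^AH}\Big).
\end{equation}
The series equals $\mathfrak S(n)$, which exceeds the telescoping product
$$\prod_{j\geq3}\Big(1-\frac{2}{j(j-1)}\Big)=\frac13.$$

\subsection{Case 2}

Next let $q\sim Q$, where $Hn^{-\varepsilon}\leq Q\leq Hn^{\varepsilon}$ and $Q\leq n^{2/5}$. Then $Q\geq n^{1/5}$ and $2H^2\leq n/2$. Let $\mathcal A$ be the set of integer pairs $(q,m)$ with $q\sim Q$ and $0\leq n-mq^2<2H^2$.

\begin{lemma}\label{equi}
For $r\leq 4n^{1/200}$, the number of $(q,m)\in\mathcal A$ in any given pair of classes $(q_1,m_1)$ modulo $r$ is $H^2/(Qr^2)+O(Qn^{-1/75})$.
\end{lemma}

\begin{proof}
The number in question is
$$\sum_{\substack{q\sim Q\\ q\equiv q_1\bmod r}}\Big(\Big\lfloor\frac{n}{rq^2}-\frac{m_1}r\Big\rfloor-\Big\lfloor\frac{n-2H^2}{rq^2}-\frac{m_1}r\Big\rfloor\Big).$$
Without the integer parts the sum would be $H^2/(Qr^2)+O(n^{2\varepsilon})$. It therefore suffices to bound the sum of $\{n'/(rq^2)-m_1/r\}-\frac12$ for $n/2\leq n'\leq n$. For $h\geq1$, the exponent pair $(\frac1{14},\frac{11}{14})$ (see \cite[Ch.~3]{gk}) gives
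$$\sum_{\substack{q\sim Q\\ q\equiv q_1\bmod r}}\exp\Big(\frac{2\pi ihn'}{rq^2}\Big)\ll\Big(\frac{hn}{Q^3}\Big)^{1/14}Q^{11/14}+\frac{Q^3}{hn}\ll h^{1/14}Qn^{-1/70}.$$
The lemma follows from the inequalities of Koksma and Erd\H{o}s--Tur\'an, the latter truncated at $h\leq n^{1/75}$.
\end{proof}

We now apply Heath-Brown's square sieve \cite{hbsieve}. Let $\mathcal P$ be the set of primes $\ell\sim n^{1/400}$. A positive integer $x\leq H$ has at most $200$ prime factors in $\mathcal P$, and so
$$\sum_{q\sim Q}M(q)\ll\frac1{|\mathcal P|^2}\sum_{(q,m)\in\mathcal A}\bigg(\sum_{\ell\in\mathcal P}\Big(\frac{n-mq^2}{\ell}\Big)\bigg)^2 .$$
The diagonal terms contribute at most $|\mathcal A|/|\mathcal P|\ll Hn^{\varepsilon-1/400}\log n$. The sum of $\big(\frac{n-mq^2}{\ell}\big)$ over $m$ modulo $\ell$ vanishes unless $\ell\mid q$. Hence, if $r=\ell\ell'$ with $\ell\neq\ell'$, the sum of $\big(\frac{n-mq^2}{r}\big)$ over all $q,m$ modulo $r$ has size at most $r$. By Lemma \ref{equi} the corresponding sum over $\mathcal A$ is
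$$\ll \frac{H^2}{Qr}+r^2Qn^{-1/75}\ll Hn^{\varepsilon-1/300}.$$
As $\varepsilon\leq1/1000$, we conclude that
\begin{equation}\label{cont2}
\sum_{q\sim Q}M(q)\ll Hn^{-\varepsilon}.
\end{equation}

\subsection{Case 3}

Now let $Hn^{\varepsilon}<Q\leq n^{2/5}$. Put
$$f(t)=\frac n{t^2},\qquad \lambda_j=\frac{n}{Q^{j+2}},\qquad \delta=\frac{H^2}{Q^2},\qquad c=\frac{\varepsilon}{20},$$
so that $|f^{(j)}|\asymp\lambda_j$ on $[Q,2Q]$ and $\delta\leq n^{-2\varepsilon}$. Let $\mathcal S$ be the set of integers $q\sim Q$ for which $f(q)$ is within $\delta$ of an integer. For $q\sim Q$ we have $M(q)\leq1$, and $M(q)=0$ unless $q\in\mathcal S$. We shall prove that
\begin{equation}\label{cont3}
\sum_{q\sim Q}M(q)\leq|\mathcal S|<Hn^{-c}.
\end{equation}

For vectors in $\R^3$, juxtaposition and powers denote coordinatewise products, so that $y^2=(y_1^2,y_2^2,y_3^2)$, and $|y|$ is the Euclidean length. We call $y\neq0$ \emph{$B$-spread} if each of the nine linear forms
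\begin{equation}\label{nine}
y_i,\qquad y_j-y_k,\qquad y_i-y_j-y_k\qquad(\{i,j,k\}=\{1,2,3\},\ j<k)
\end{equation}
has absolute value at least $|y|/(2B)$.

\begin{lemma}\label{patterns}
Let $B,T,W\geq1$ and $\gamma>0$. The number of pairs of primitive vectors $y,z\in\Z^3$ such that $y$ is $B$-spread and
\begin{equation}\label{flag}
|y||z|\leq W,\qquad y\cdot z=0,\qquad |y^2\cdot z|\leq T|y|
\end{equation}
is $O_{B,\gamma}(T^3W^{9/7+\gamma})$.
\end{lemma}

\begin{proof}
See Section \ref{sec:patterns}.
\end{proof}

Fix an integer $B\geq24^{1/c}$, and suppose for a contradiction that $|\mathcal S|\geq Hn^{-c}$.

\begin{lemma}\label{scale}
There are a number $Y$ with $1\leq Y\ll n^{2c}Q/H$ and a family $\mathcal F$ of quadruples $q_0<q_1<q_2<q_3$ from $\mathcal S$ with the following properties. We have $|\mathcal F|\gg Hn^{-2c}$, the first entries of different quadruples are at least $Y$ apart, and the differences $y_i=q_i-q_0$ form a $B$-spread vector $y$ with $Y/B\leq y_i\leq Y$.
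\end{lemma}

\begin{proof}
Call an interval $[iB^j,(i+1)B^j)$, with $i\in\Z$, occupied if it meets $\mathcal S$. Let $N_j$ be the number of occupied intervals of length $B^j$. If $B^j\leq n$ and $N_{k+1}\geq N_k/24$ for all $k<j$, then
\begin{equation}\label{Nj}
Hn^{-2c}\leq 24^{-j}N_0\leq N_j\leq Q/B^j+2.
\end{equation}
This is impossible when $Q\leq B^j<BQ$. So there is a least $j$ with $N_{j+1}<N_j/24$, and it satisfies (\ref{Nj}). Put $Y=B^{j+1}$; then $Y\ll n^{2c}Q/H$.

The intervals of length $Y$ with fewer than $12$ occupied subintervals of length $B^j$ account for fewer than $N_j/2$ of these subintervals. Hence at least $N_j/(2B)$ intervals have $12$ or more, and we can keep at least half of them with no two adjacent.

In each interval kept, let $i_1<\dots<i_{12}$ be indices of occupied subintervals. Choose $k\in\{7,\dots,12\}$ with $|i_1+i_k-i_3-i_5|\geq3$, which excludes at most five values. Take $q_0,\dots,q_3\in\mathcal S$ from the subintervals $i_1,i_3,i_5,i_k$. Each form (\ref{nine}) then has size at least $B^j=Y/B$, while $|y|\leq2Y$.
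\end{proof}

We shall show that $|\mathcal F|\ll Hn^{-4c}$, which is the required contradiction. For a quadruple in $\mathcal F$, let $m_i$ be the integer nearest to $f(q_i)$, and put $u_i=m_i-m_0$ for $i=1,2,3$. Since $\lambda_3Y^3\ll\delta n^{1+6c}H^{-5}\leq\delta$, Taylor's theorem gives
\begin{equation}\label{taylor}
u=f'(q_0)\,y+\tfrac12f''(q_0)\,y^2+O(\delta).
\end{equation}
Let $C_0$ be a constant that is sufficiently large in terms of $B$.

\medskip
\noindent\emph{Flat arcs.} Suppose that $\lambda_2Y^2\leq C_0\delta$, so that $u_1=f'(q_0)y_1+O(\delta)$. If $u_1=0$ for some quadruple, then $\lambda_1\ll\delta$. In that event each of the $O(\lambda_1Q)$ integers near the range of $f$ accounts for $O(\delta/\lambda_1)$ members of $\mathcal S$, and $|\mathcal S|\ll Q\delta$.

Otherwise $1\leq|u_1|\ll\lambda_1Y$ always, and there are $O(\lambda_1Y^2)$ possible pairs $(y_1,u_1)$. Each confines $q_0$ to an interval of length $O(\delta/(\lambda_2Y))$, and so belongs to $O(\delta/(\lambda_2Y^2))$ quadruples. In both situations
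$$|\mathcal F|\ll Q\delta\leq Hn^{-\varepsilon}.$$

\medskip
\noindent\emph{Curved arcs.} Suppose that $\lambda_2Y^2>C_0\delta$, and put $z=y\times u\in\Z^3$. By (\ref{taylor}),
$$z=\tfrac12f''(q_0)\,y\times y^2+O(\delta Y).$$
In particular
\begin{equation}\label{z3}
z_3=y_1u_2-y_2u_1=\tfrac12f''(q_0)\,y_1y_2(y_2-y_1)+O(\delta Y),
\end{equation}
so that $z_3\asymp|z|\asymp\lambda_2Y^3$. We also have $y\cdot z=0$,
$$|y^2\cdot z|\ll\delta Y^3\ll n^{4c}|y|\qquad\text{and}\qquad |y||z|\ll\lambda_2Y^4\ll n^{1+8c}H^{-4}.$$
Thus (\ref{flag}) holds with $T=n^{5c}$ and $W=n^{7/43}$. If $y$ and $z$ are $j$ and $k$ times primitive vectors, then those vectors satisfy (\ref{flag}) with $W/(jk)$ in place of $W$. Applying Lemma \ref{patterns} with $\gamma=c$ and summing over $j$ and $k$, we see that $O(n^{9/43+16c})$ pairs $(y,z)$ occur.

It remains to control repetitions. Call $(y_1,y_2,z_3)$ the \emph{type} of a quadruple, and let $K_g$ be the number of types that occur with $\gcd(y_1,y_2)=g$. For these, $z_3$ is a non-zero multiple of $g$. Hence
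\begin{equation}\label{Kg}
\sum_gK_g\ll n^{9/43+16c},\qquad K_g\ll\lambda_2Y^5g^{-3}.
\end{equation}
By (\ref{z3}) the type determines $f''(q_0)$ to within $O(\delta/Y^2)$. It therefore confines $q_0$ to an interval of length $L$, where $L\asymp\delta/(\lambda_3Y^2)$.

Suppose that a quadruple starting at $q_0$ is followed by one of the same type starting at $q_0+d$, so that $Y\leq d\leq L$. As $z_3$ is the same for both, their vectors $(u_1,u_2)$ differ by $t(y_1,y_2)/g$ for some integer $t$. Subtracting the two instances of (\ref{taylor}) gives
\begin{equation}\label{repeat}
g\big(f'(q_0+d)-f'(q_0)\big)=t+O(g\delta/Y).
\end{equation}
The left side is $\asymp gd\lambda_2$, and $gd\lambda_2\geq C_0g\delta/Y$. Thus $1\leq t\ll gd\lambda_2$. The derivative of the left side with respect to $q_0$ has size $\asymp gd\lambda_3$. So for given $g,d,t$, equation (\ref{repeat}) confines $q_0$ to an interval of length $O(YL/d)$, which holds $O(L/d)$ first entries. For given $g$ and $d$, therefore, only $O(g\lambda_2L)$ quadruples are followed in this way.

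Put $D_g=Y^{5/2}g^{-2}$. At most $1+L/D_g$ quadruples of a given type are not followed by another of that type within distance $D_g$. Using (\ref{Kg}), we obtain
\begin{align*}
|\mathcal F|&\ll\sum_{g\leq Y}\Big(K_g+\frac{K_gL}{D_g}+gD_g\lambda_2L\Big)\\
&\ll n^{9/43+16c}+\lambda_2LY^{5/2}\log n.
\end{align*}
The first term is at most $Hn^{-4c}$. For the second,
$$\lambda_2LY^{5/2}\asymp Q\delta Y^{1/2}\ll H(H/Q)^{1/2}n^{c}\leq Hn^{-9c}.$$
This contradicts Lemma \ref{scale} and proves (\ref{cont3}).

\subsection{Case 4}

Lastly let $q>n^{2/5}$. We use the device of Estermann \cite{estermann} that also appears in \cite{erdos,dp}. An integer $x$ counted by $M(q)$ gives a solution of $n=x^2+mq^2$ with $1\leq m<n^{1/5}$. The ring of integers of $\mathbb Q(\sqrt{-m})$ has at most $\tau(n)$ ideals of norm $n$ and at most six units. So each $m$ gives at most $6\tau(n)$ pairs $(x,q)$, and
\begin{equation}\label{cont4}
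\sum_{q>n^{2/5}}M(q)\leq6n^{1/5}\tau(n)\ll Hn^{-\varepsilon}.
\end{equation}

\subsection{Collecting terms}

The $q$ with $Hn^{-\varepsilon}<q\leq n^{2/5}$, if there are any, are covered by $O(\log n)$ ranges $q\sim Q$ of the kinds treated in Cases 2 and 3. By (\ref{cont2}), (\ref{cont3}) and (\ref{cont4}),
$$\sum_{q>Hn^{-\varepsilon}}M(q)\ll Hn^{-\varepsilon/20}\log n.$$
Together with (\ref{mobius}) and (\ref{cont1}), this proves Theorem \ref{asymp}.

Taking $H=n^{9/43+\varepsilon}$ and $A=2$, we see that $R(n,H)>0$ once $n\geq n_0(\varepsilon)$. For $10\leq n<n_0(\varepsilon)$ with $n\not\equiv1\bmod4$, the theorem of Dudek and Platt supplies a representation, necessarily with $p<\sqrt{n_0(\varepsilon)}$. Theorem \ref{main} follows.

\section{Counting the Patterns}\label{sec:patterns}

We now prove Lemma \ref{patterns}. We first describe the geometry of the conditions (\ref{flag}), and then carry out the count. The notation is independent of the previous section, and implied constants depend only on $B$ and $\gamma$.

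\subsection{The Geometry}

Write $[x]$ for the point of the real projective plane given by $x\neq0$. We use the metric
$$\dist([x],[x'])=\frac{|x\times x'|}{|x||x'|}.$$
Let $\mathcal U$ be the open set on which none of the forms (\ref{nine}) vanishes. For $[y]\in\mathcal U$ the vectors $y,y^2,y^3$ are independent, and we put $\Phi[y]=[y\times y^2]$.

\begin{lemma}\label{diffeo}
The map $\Phi$ is a local analytic diffeomorphism on $\mathcal U$, and it sends no line segment into a line.
\end{lemma}

\begin{proof}
Let $z=y\times y^2$, and suppose that the derivative of $\Phi$ at $y$ vanishes in the direction $h$. Differentiating $z\cdot y=z\cdot y^2=0$ gives $z\cdot h=z\cdot(yh)=0$. The first equation says that $h=\alpha y+\beta y^2$, and the second then says that $\beta\,z\cdot y^3=0$. So $h$ is parallel to $y$, which proves the first claim.

If the second claim fails, there are a vector $a\neq0$ and a two-dimensional subspace $\Pi$, on which no form (\ref{nine}) vanishes identically, such that $\det(a,y,y^2)=0$ for all $y\in\Pi$. If $a\in\Pi$, then $\Pi$ is closed under squaring and hence under products. This contradicts the independence of $y,y^2,y^3$.

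If $a\notin\Pi$, decompose $y^2$ in $\R a\oplus\Pi$. The second component is quadratic in $y$ and parallel to $y$. Thus
$$y^2=G(y)a+2\nu(y)y$$
for a quadratic form $G$ and a linear form $\nu$ on $\Pi$. Put $y_0=a_0=0$ and $l_i=y_i-\nu$. Then $l_i^2=\nu^2+a_iG$ for $0\leq i\leq3$. The four forms $l_i$ are distinct and span the dual of $\Pi$, so two of them, say $s$ and $t$, are independent. All the $l_i^2$ lie on the affine line through $s^2$ and $t^2$, and this line contains no other squares. So the $l_i$ are $\pm s,\pm t$, and $l_0+l_i=l_j+l_k$ for some ordering. This gives $y_i=y_j+y_k$ on $\Pi$, a contradiction.
\end{proof}

The $B$-spread vectors define a compact subset of $\mathcal U$. We cover it by finitely many closed discs, each having a neighbourhood on which $\Phi$ is a diffeomorphism, and we restrict $[y]$ to one disc. We also restrict $|y|$ and $|z|$ to dyadic ranges. Rename $y$ and $z$ as $x$ and $w$, in whichever order gives
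$$X\leq|x|<2X,\qquad V\leq|w|<2V,\qquad 1\leq X\leq V.$$
Let $P$ be the number of pairs that remain. There are $O(\log^22W)$ choices of ranges with $XV\leq W$, so it is enough to show that
\begin{equation}\label{goal}
P\ll T^3(XV)^{9/7+2\gamma}
\end{equation}
for every $\gamma>0$.

Put $\eta=T/(XV)$, and note that $\eta X^2\leq T$. We may assume that $\eta$ is smaller than any given constant, since otherwise $P\ll(XV)^3\ll T^3$. From $z\times(y\times y^2)=(y^2\cdot z)y$ and $|y\times y^2|\asymp|y|^3$ we get $\dist([z],\Phi[y])\ll\eta$. Let $\Psi$ be $\Phi$ if $w=y$, and the local inverse of $\Phi$ if $w=z$. Then $[w]$ lies in a fixed compact subset $\mathcal K$ of the domain of $\Psi$, on which $\Psi$ is bi-Lipschitz, and
\begin{equation}\label{near}
x\cdot w=0,\qquad \dist([x],\Psi[w])\ll\eta.
\end{equation}

We shall need a uniform description of the images of lines under $\Psi$. By a \emph{graph} we mean an arc $v=F(u)$, $u\in I$, in coordinates $(u,v)=(x_i/x_k,x_j/x_k)$, where $\{i,j,k\}=\{1,2,3\}$.

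\begin{lemma}\label{arcs}
For every $a\neq0$, the set $\{\Psi[w]:[w]\in\mathcal K,\ a\cdot w=0\}$ is covered by the middle halves of $O(1)$ graphs. Their intervals $I$ come from a fixed finite family of compact intervals, and each $F$ and its first three derivatives are $O(1)$. Each graph satisfies one of the following:
\begin{enumerate}
\item[(i)] $|F''|\gg1$ on $I$;
\item[(ii)] $|F'''|\gg1$ on $I$, $F''$ vanishes at some $u_0\in I$, and the graph is at distance $\gg1$ from $[a]$.
\end{enumerate}
\end{lemma}

\begin{proof}
The pairs $([a],[w_0])$ with $[w_0]\in\mathcal K$ and $a\cdot w_0=0$ form a compact set. For each pair, the image of the line $a\cdot w=0$ is an analytic graph near $\Psi[w_0]$, and this graph varies smoothly with $a$. Conditions (i) and (ii), with $u_0$ interior to $I$, persist under small changes of $a$. By compactness it suffices to prove two things at the point $\Psi[w_0]$: that $F''$ and $F'''$ do not both vanish, and that $F''\neq0$ if the point is $[a]$.

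If $[x]=\Psi[w]$ is on the arc, then $w$ is orthogonal to $a$ and $x$, so $a\times x$ is a multiple of $w$. Hence the arc lies on the cubic curve
$$x^2\cdot(a\times x)=0\qquad\text{or}\qquad x\cdot(a\times x)^2=0,$$
according as $x=y$ or $x=z$. The coefficient of $x_ix_j^2$ is $\pm a_k$ or $a_k^2$ respectively, so the cubic form is not zero. Being analytic, the arc lies on an irreducible factor. If $F''=F'''=0$ at a point, this factor vanishes to order four on the tangent line, and so it defines that line. This contradicts Lemma \ref{diffeo}.

Now suppose that $\Psi[w_0]=[a]$. Let $w_0,w_1$ be a basis of $a^\perp$, and let $x(t)$ be a smooth lift of $\Psi[w_0+tw_1]$ with $x(0)=a$. Differentiating $x(t)\cdot(w_0+tw_1)=0$ at $t=0$ gives
$$x'\cdot w_0=0,\qquad x''\cdot w_0=-2x'\cdot w_1.$$
As $x'$ is not parallel to $a$, we have $x'\cdot w_1\neq0$. So $x''$ is not in the plane $w_0^\perp$ spanned by $x$ and $x'$, which means that $F''\neq0$.
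\end{proof}

\subsection{The Count}

Fix $x$. By (\ref{near}), $[w]$ is confined to a segment of length $O(\eta)$ on the line $x\cdot w=0$. For two non-parallel choices $w,w'$, the vector $w\times w'$ is a non-zero integer multiple of $x$, so $\dist([w],[w'])\gg X/V^2$. There are therefore $O(1+\eta V^2/X)$ choices of $w$, and
\begin{equation}\label{first}
P\ll X^3+TXV.
\end{equation}
The same argument shows that
\begin{equation}\label{fixw}
\text{each $w$ belongs to $O(1+\eta X^2/V)=O(T)$ pairs.}
\end{equation}

The bound (\ref{first}) proves (\ref{goal}) if $V\geq X^{4/3}$ or $X\ll T$. From now on we assume that $V\leq X^{4/3}$ and that $X/T$ exceeds a large constant.

We cover the points $[w]$ by rational lines of small height, an idea borrowed from Heath-Brown \cite{hbcubic}. The lattice $w^\perp\cap\Z^3$ has determinant $|w|$. By Minkowski's theorem it contains a primitive vector $a$ with $|a|\leq2V^{1/2}$. For fixed $a$, the points $[x]$ lie close to the arcs of Lemma \ref{arcs}. On arcs of the first kind we can use the following result.

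\begin{lemma}[Huxley]\label{huxley}
Let $I$ be a compact interval, and let $F\in C^2(I)$ satisfy $0<c_1\leq|F''|\leq c_2$. For $N\geq1$ and $0<\Delta\leq1/2$, the number of primitive $x\in\Z^3$ with
$$1\leq x_3\leq N,\qquad x_1/x_3\in I,\qquad |F(x_1/x_3)-x_2/x_3|<\Delta/N$$
is $O(\Delta^{1-\gamma}N^2+N)$. The constant depends only on $c_1$, $c_2$, $\gamma$ and the length of $I$.
\end{lemma}

\begin{proof}
This is proved in \cite{huxrat}, and it is stated in the present form in \cite[\S1.1]{huang}.
\end{proof}

No such bound holds near a point of inflection, because the tangent there may carry many rational points. We get around this by using the large common factor of the coordinates of $a\times x$.

\begin{lemma}\label{slice}
Let $a\in\Z^3$ be primitive with $|a|\leq2V^{1/2}$. The number of pairs counted by $P$ with $a\cdot w=0$ is
$$\ll T^2X^{2\gamma}\Big(X+\frac{(XV)^{2/3}}{|a|}+\frac{XV}{|a|^2}\Big).$$
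\end{lemma}

\begin{proof}
As $|a|\leq2X^{2/3}<X$, the primitive vectors $a$ and $x$ are not parallel. Hence
\begin{equation}\label{cross}
a\times x=rw
\end{equation}
for a non-zero integer $r$, and $x$ determines $w$ up to sign. So it suffices to count the points $[x]$. By (\ref{near}) and Lemma \ref{arcs}, they lie in $O(1)$ strips
$$\Omega=\{(u,v):u\in I,\ |v-F(u)|\leq C\eta\},$$
where $C$ is a constant. In case (i), Lemma \ref{huxley} with $N=2X$ and $\Delta\asymp T/X$ shows that $\Omega$ holds $O(TX^{1+\gamma})$ points.

Consider a non-empty set of points in a strip of case (ii), and permute the coordinates so that $(u,v)=(x_1/x_3,x_2/x_3)$. Here $\dist([a],[x])\gg1$, so (\ref{cross}) gives
$$|r|\asymp\Lambda,\qquad\text{where}\quad\Lambda=|a|X/V.$$
In particular $\Lambda\gg1$. Divide $I$ into $O(TX)$ intervals of length at most $\kappa=c_0/(TX)$, with $c_0$ a small constant. Three points over the same interval satisfy
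$$|\det(x,x',x'')|\ll X^3(\kappa^3+\kappa\eta)\ll c_0,$$
so this integer determinant vanishes. Apart from $O(TX)$ single points, then, all our points lie on $O(TX)$ lines $h\cdot x=0$, where $h\in\Z^3$ is primitive and $|h|\ll X^2$.

\medskip
\noindent\emph{Points on one line.} If $h\cdot a=0$, then $w=\pm h$, and the line carries $O(T)$ points by (\ref{fixw}). Suppose that $h\cdot a\neq0$. We have
$$r\,h\times w=h\times(a\times x)=-(h\cdot a)x.$$
As $x$ is primitive, $r$ divides $h\cdot a$, and so $r$ takes $O(X^\gamma)$ values. As $a$ is primitive, (\ref{cross}) shows that $x$ is congruent to a multiple of $a$ modulo $r$. So if two different points of the line have the same $r$, then $x\times x'$ is a non-zero integer multiple of $rh$, and the points are $\gg\Lambda|h|/X^2$ apart.

Since $F'''\neq0$, the line meets $\Omega$ in $O(1)$ segments. If $E(h)$ is their total length, the line therefore carries
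\begin{equation}\label{oneline}
\ll X^{\gamma}\Big(1+\frac{X^2E(h)}{\Lambda|h|}\Big)
\end{equation}
points.

\medskip
\noindent\emph{The lengths $E(h)$.} The line has equation $h_1u+h_2v+h_3=0$. If $|h_1|$ exceeds a large constant multiple of $|h_2|$, then $E(h)\ll\eta$, and (\ref{oneline}) is $O(TX^\gamma)$. For the other lines we may take $h_2>0$, and $h_1\ll h_2$. Put
$$G(u)=F(u)+h_1u/h_2,\qquad d=|G'(u_0)|.$$
Then $E(h)$ is at most a constant times the measure of the \emph{window}
$$\{u\in I:\ |G(u)+h_3/h_2|\leq C\eta\}.$$
On an interval where $|G^{(k)}|\geq\xi$, the window has measure $O((\eta/\xi)^{1/k})$. We have $|G'''|\gg1$ throughout. Also $|G'|\geq d/2$ when $|u-u_0|$ is below a small multiple of $d^{1/2}$, and $|G''|\gg d^{1/2}$ elsewhere. Since $\eta/d\leq\eta^{1/2}d^{-1/4}$ for $d\geq\eta^{2/3}$, it follows that
$$E(h)\ll E^*,\qquad\text{where}\quad E^*=\min(\eta^{1/3},\eta^{1/2}d^{-1/4}).$$
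Note that $E^*\leq1$ and that $E^*$ does not depend on $h_3$. We claim that
\begin{equation}\label{sumh3}
\sum_{h_3}E(h)\ll E^*+h_2\eta.
\end{equation}
To see this, split $I$ into $O(1)$ intervals on which $G$ and $|G'|$ are monotone. On one of them, take the non-empty windows in order of increasing $|G'|$. The first $O(1+h_2\eta)$ windows have length $O(E^*)$ each. Every later window is immediately preceded by a stretch on which $G$ changes by $1/h_2$, and its length is at most $2Ch_2\eta$ times that of the stretch. These stretches do not overlap, and (\ref{sumh3}) follows.

\medskip
\noindent\emph{The sum over lines.} Put $t=t(h_1,h_2)=X^2E^*/(\Lambda h_2)$. If $t\leq1$, then (\ref{oneline}) is $O(X^\gamma)$. If $t>1$, then $h_2\eta<\eta X^2E^*/\Lambda\ll TE^*$, and (\ref{sumh3}) gives
$$\sum_{h_3}\frac{X^2E(h)}{\Lambda|h|}\ll Tt.$$
So the number of points in $\Omega$ is
\begin{equation}\label{total}
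\ll X^\gamma\Big(T^2X+T\sum_{\substack{h_1,h_2\\ t>1}}t\Big).
\end{equation}

Fix $h_2$. There are $O(1)$ values of $h_1$ with $d\leq1/h_2$, and for these we use $E^*\leq\eta^{1/3}$. For the other values we use $t\leq t^2$ and $E^*\leq\eta^{1/2}d^{-1/4}$, noting that the sum of $d^{-1/2}$ over them is $O(h_2)$. This yields
\begin{align*}
\sum_{\substack{h_1,h_2\\ t>1}}t&\ll\sum_{h_2\ll X^2}\frac1{h_2}\Big(\frac{X^2\eta^{1/3}}{\Lambda}+\frac{X^4\eta}{\Lambda^2}\Big)\\
&\ll T\Big(\frac{(XV)^{2/3}}{|a|}+\frac{XV}{|a|^2}\Big)\log X.
\end{align*}
Inserting this in (\ref{total}) proves the lemma.
\end{proof}

Summing Lemma \ref{slice} over $0<|a|\leq2V^{1/2}$, we obtain
$$P\ll T^2X^{2\gamma}\big(XV^{3/2}+X^{2/3}V^{5/3}\big).$$
As $V\leq X^{4/3}$, we have $X^{2/3}V^{5/3}\leq XV^{3/2}\leq(XV)^{9/7}$. This proves (\ref{goal}), and with it Lemma \ref{patterns} and both theorems.

\medskip
Any improvement of Lemma \ref{patterns} would carry over. With an exponent $\sigma>1$ in place of $9/7$, the argument of Section 2 gives $\sigma/(4\sigma+1)$ in place of $9/43$. Volume considerations suggest that every $\sigma>1$ is admissible, which would give $p\ll n^{1/5+\varepsilon}$. We leave this open.

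\end{document}
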